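\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\veps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\d{{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Ergodic averaging for stochastic CGL lattices]
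{Ergodic averaging for stochastic complex Ginzburg-Landau lattices in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the Hamiltonian part of a stochastic complex Ginzburg-Landau equation is fast and not integrable, averaging requires an ergodic hypothesis. We prove this hypothesis for the cubic equation on a lattice of any dimension, after adding an explicit and arbitrarily small, but rough, interaction between neighbouring intensities. Namely, every translation invariant stationary state of the Hamiltonian part with finite Fisher information and sixth moment per site is a mixture of Gibbs states. No conservative noise and no weak coupling are used. Three averaging principles follow, in which the time scale tends to zero and the volume to infinity at unrelated rates. First, away from phase transitions, a Gibbs state remains Gibbs, and its temperature and chemical potential solve a closed planar equation. Second, under a dissipativity condition on that equation, the solution defined on the whole time axis converges, uniformly in time, to a single Gibbs state. Third, the attractor in the space of probability measures converges to the same state.
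\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic complex Ginzburg-Landau (CGL) equation on the discrete torus $\Lambda_L=(\Z/L\Z)^d$, $d\ge1$,
\begin{equation}\label{CGL}
\d u_x=\Big[\Big(1+\frac{i\alpha}{\veps}\Big)\Delta u_x+r(t/\veps)u_x
-\Big(\gamma(t/\veps)+\frac{i\beta}{\veps}\Big)|u_x|^2u_x-\frac i\veps V_xu_x\Big]\d t
+\sqrt2\,\sigma\,\d\mathcal B_x .
\end{equation}
Here $\Delta$ is the lattice Laplacian, $\alpha\ne0$, $\beta,\sigma>0$, and the $\mathcal B_x$ are independent standard Brownian motions in $\C=\R^2$. The gain $r$ and the saturation $\gamma$ are real functions with mean values. The term $V_x$ is a cross-phase modulation between neighbours:
\[
V_x=\frac{\partial}{\partial I_x}\sum_{y}\sum_{j=1}^dW(I_y,I_{y+e_j}),\qquad I_x=\frac12|u_x|^2,
\]
where $W$ is a periodic $C^1$ function. The terms of order $1/\veps$ form the discrete nonlinear Schr\"odinger equation $\dot u_x=-i\nabla_xH$ with
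\[
H=\sum_x\Big(\frac\beta4|u_x|^4+\sum_{j=1}^d\Big[\frac\alpha2|u_{x+e_j}-u_x|^2+W(I_x,I_{x+e_j})\Big]\Big).
\]
It may be focusing or defocusing, and it conserves $H$ and the mass $M=\sum_xI_x$.

Cheng, Liu and R\"ockner \cite{CLR} established three averaging principles for CGL equations with rapidly oscillating coefficients: convergence on bounded time intervals (the {\em first Bogolyubov theorem}), convergence of the solution defined for all times (the {\em second Bogolyubov theorem}), and convergence of attractors (the {\em global averaging principle}). In their work the fast motion is prescribed, the volume is fixed, and the long-time results assume that solutions contract.

The problem is much harder when the equation generates the fast motion itself, as in the inviscid limit of Kuksin and Shirikyan \cite{KS}. The method of Khasminskii \cite{Kh,FW} has been carried out for fast motions which are linear or integrable \cite{HK,HKM,Kuk,KP}. Dymov \cite{Dy1,Dy2} obtained results which are uniform in the number of lattice sites, with a Hamiltonian coupling that vanishes in the limit. For a large non-integrable system one expects a different picture: the state should be Gibbs, with slowly varying parameters. See \cite{RCKG} for the Gibbs states of the Schr\"odinger lattice and \cite{LLR,SM} for this picture in the physics of weakly open systems.

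The obstacle is the ergodic hypothesis, i.e. the assertion that all sufficiently regular translation invariant stationary states of the infinite Hamiltonian system are mixtures of Gibbs states. Olla, Varadhan and Yau \cite{OVY} and Fritz, Funaki and Lebowitz \cite{FFL} proved it after adding a conservative noise to the fast dynamics; see also \cite{Be}, and \cite{HO} for a thermostatted Schr\"odinger lattice. We are not aware of a published proof for a deterministic anharmonic lattice; see \cite{PR} for recent structural results. The noise in \eqref{CGL} is of no direct help, because it acts on the slow scale.

We overcome this obstacle by two observations. The first is that the slow noise bounds the Fisher information per site uniformly in $\veps$ and $L$. So only stationary states with finite Fisher information have to be classified. The second is that this class is rigid once $W$ is rough. An example is the Weierstrass function
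\begin{equation}\label{Weier}
W(I)=\delta\sum_{n\ge1}5^{-(1+\theta)n}\cos\la k_n,I\ra,\qquad k_n=(3+4i)^n\in\Z+i\Z=\Z^2,
\end{equation}
with any $\delta\neq0$ and $0<\theta<1/10$. A Baire generic $C^1$ function is another. For such $W$, and for all $d$, $\alpha$ and $\beta$, we prove that {\em every translation invariant stationary state with finite Fisher information and sixth moment per site is a mixture of Gibbs states} (Theorem \ref{ergodic}). The Gibbs states are formally $e^{-\lambda_1H-\lambda_2M}\d u$. Consequently, for arbitrary translation invariant initial laws, the law $\mu_t$ of the solution is close to such a mixture at most times (Theorem \ref{loceq}).

Next we identify the slow motion. Let $\nu_\lambda$ be the Gibbs state with parameter $\lambda=(\lambda_1,\lambda_2)$, and let $q$ be the pair of energy and mass densities. The averaged equation is
\begin{equation}\label{ave}
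\frac{\d}{\d t}\nu_{\lambda(t)}(q)=A(\nu_{\lambda(t)}),
\end{equation}
where $A$ is the Gibbs average of the slow drift of $q$; see \eqref{defA}. As long as $\lambda(t)$ stays in a region without phase transition, the solution started from the Gibbs measure with parameter $\lambda(0)$ satisfies
\[
\lim_{\veps\to0,\ L\to\infty}\ \sup_{0\le t\le T}\dist(\mu_t,\nu_{\lambda(t)})=0 .
\]
This is the first Bogolyubov theorem (Theorem \ref{first}). No relation between $\veps$ and $L$ is imposed. For $d=1$ the region contains all positive temperatures.

Under a dissipativity condition on $A$ at an equilibrium $\lambda_*$, we then obtain
\[
\lim_{\veps\to0,\ L\to\infty}\ \sup_{t\in\R}\dist(\hat\mu_t,\nu_{\lambda_*})=0,\qquad
\lim_{\veps\to0,\ L\to\infty}\ \sup_{\mu\in\mathfrak A}\dist(\mu,\nu_{\lambda_*})=0,
\]
where $\hat\mu$ is the unique solution in law on $\R$ and $\mathfrak A$ is the uniform attractor (Theorems \ref{second} and \ref{global}). For $d=1$ we verify the condition on an open set of parameters, with arbitrary gain and noise strength. In particular \eqref{CGL} need not be contractive.

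Let us state what is not proved. The results concern the lattice, and they do not cover $W=0$. For smooth $W$ we obtain them only up to an error, which tends to zero as $W$ approaches a rough function (Remark \ref{smooth}). For $d\ge2$, Theorems \ref{ergodic} and \ref{loceq} are unconditional, while the remaining ones assume the absence of phase transition, as is usual for hydrodynamic limits.

Several ideas have precedents. The role of $H^1$ first integrals for a large incompressible drift is known from \cite{CKRZ}; see also \cite{SW}. Enhanced dissipation by Weierstrass and generic rough shear flows is studied in \cite{CCW,GG}. Champagnat and Jabin \cite[Section 3]{CJ} observed that a rough force separates trajectories at their turning points, and this is the mechanism behind Lemma \ref{turn}. The passage from ergodicity to a macroscopic equation follows the entropy methods of \cite{GPV,OVY,Yau}. The new point is that the turning points force a pointwise identity for the logarithmic derivative of a stationary state, and that this identity determines the state.

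The paper is organized as follows. Section \ref{sec2} contains estimates uniform in $\veps$ and $L$. Section \ref{sec3} proves the ergodic theorem. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} treat the three averaging principles. The Appendix describes the Gibbs states for $d=1$.

\vspace{3mm}
{\bf Notations.}
We write $a\cdot b={\rm Re}\,(a\bar b)$ for $a,b\in\C$, and $\la\cdot,\cdot\ra$ for the standard bilinear pairing of two-component vectors. The real gradient and divergence in $u_x$ are $\nabla_x$ and $\dv_x$. Put $\T=\R/2\pi\Z$, $\C^*=\C\setminus\{0\}$, $\HH=(0,\infty)\times\R$, $\Phi_\lambda=\lambda_1H+\lambda_2M$, and
\[
q=(q_1,q_2),\qquad q_1=\frac\beta4|u_0|^4+\sum_j\Big[\frac\alpha2|u_{e_j}-u_0|^2+W(I_0,I_{e_j})\Big],\qquad q_2=I_0 .
\]
A function is {\em local} if it depends only on the spins $u_B$ in a finite set $B$. It has {\em degree} at most $k$ if it is continuous and bounded by $C(1+|u_B|^k)$. A {\em test function} is a smooth local function, bounded together with its derivatives. A function is {\em gauge invariant} if it is unchanged by $u\mapsto e^{i\varphi}u$, $\varphi\in\R$.

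Let $\cP$ and $\cP_L$ be the sets of translation invariant probability measures on $\C^{\Z^d}$ and $\C^{\Lambda_L}$. Put $m_k(\mu)=\mu(|u_0|^k)$. We fix a bounded metric $\dist$ for weak convergence on $\cP$, and apply it to $\cP_L$ by extending configurations periodically. The sets $\{m_k\le C\}\subset\cP$ are compact. The constants $c,C>0$ do not depend on $\veps$ and $L$ unless we say so.

\section{Well-posedness and uniform estimates}\label{sec2}

The following conditions are assumed throughout.
\begin{itemize}
\item[{\bf(H)}] $W\in C^1(\T^2;\R)$, $\gamma,r\in C_b(\R;\R)$ and $\gamma\ge\gamma_0>0$.
\item[{\bf(G)}] There are constants $\bar\gamma,\bar r$ such that $\frac1T\int_t^{t+T}(\gamma(v),r(v))\,\d v\to(\bar\gamma,\bar r)$ as $T\to\infty$, uniformly in $t\in\R$.
\end{itemize}
The drift in \eqref{CGL} is $\veps^{-1}X_x+F_x$, where
\[
X_x=-i\nabla_xH,\qquad \nabla_xH=-\alpha\Delta u_x+\beta|u_x|^2u_x+V_xu_x,\qquad F_x=\Delta u_x+ru_x-\gamma|u_x|^2u_x .
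\]
We write $Xg=\sum_xX_x\cdot\nabla_xg$. Since $V_x$ depends only on the intensities, $\dv_xX_x=0$ in the sense of distributions.

For $\mu$ in $\cP$ or $\cP_L$, the {\em Fisher information per site} is
\begin{equation}\label{fisher}
\cI(\mu)=\sup_\xi\mu\big(2\dv_0\xi-|\xi|^2\big),
\end{equation}
where $\xi$ ranges over $\C$-valued test functions on the corresponding lattice. Put $\cN=\cI+m_6$. If $\cI(\mu)<\infty$, the Riesz theorem gives $s_0\in L^2(\mu;\C)$ with $\cI(\mu)=\mu(|s_0|^2)$ whose translates satisfy
\begin{equation}\label{score}
\mu(\nabla_xg)=\mu(g\,s_x)
\end{equation}
for all test functions $g$. We call $s$ the {\em score} of $\mu$. The finite dimensional marginals of $\mu$ are then absolutely continuous, because their gradients are finite measures. If $\cN(\mu)<\infty$, a cut-off extends \eqref{score} to all local $g$ such that $g$ and $\nabla_xg$ have degree at most $3$.

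For $\mu\in\cP_L$ with density $\rho$ and $m_2(\mu)<\infty$, let $\cE(\mu)=L^{-d}\int\rho\log\rho$. For $\mu\in\cP$ with $m_2(\mu)<\infty$, let
\[
\cE(\mu)=\lim_{R\to\infty}R^{-d}\int\rho_R\log\rho_R=\sup_RR^{-d}\int\rho_R\log\rho_R,
\]
where $\rho_R$ is the marginal density on a cube of side $R$. We put $\cE=\infty$ if a density is missing. On $\cP$, the value $\cE(\mu)$ is the average of $\cE$ over the ergodic components of $\mu$; see \cite[Chapter 15]{Ge}, applied with a Gaussian reference measure. Comparison with a Gaussian gives $\cE\ge-C(1+m_2)$. On $\cP_L$, Stam's inequality \cite{St} reads $\cE\le\log(\cI/4\pi e)$.

For $\lambda\in\HH$ and numbers $\gamma,r$ we define
\begin{gather*}
\cF(\mu|\lambda)=\cE(\mu)+\la\lambda,\mu(q)\ra,\qquad
\cJ(\mu|\lambda)=\mu\big(|s_0-\nabla_0\Phi_\lambda|^2\big),\\
\cD_{\gamma,r}(\mu|\lambda)=\mu\big((s_0-\nabla_0\Phi_\lambda)\cdot(\sigma^2s_0+F_0)\big).
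\end{gather*}
We set $\cF=\infty$ if $m_4=\infty$, and $\cD_{\gamma,r}-\kappa\cJ=\infty$ if $\cN=\infty$. We abbreviate $\cD_t=\cD_{\gamma(t/\veps),r(t/\veps)}$ and $\bar\cD=\cD_{\bar\gamma,\bar r}$. For $\mu\in\cP_L$, all these functionals are computed on the torus.

\begin{lemma}\label{lsc}
Let $\lambda$ range over a compact subset of $\HH$, and let $(\alpha,W,\gamma,r)$ range over a bounded subset of $\R\times C^1\times[\gamma_0,\infty)\times\R$. There is $\kappa_0>0$ such that the following hold for $0\le\kappa\le\kappa_0$.
\begin{enumerate}
\item[(i)] $\cD_{\gamma,r}-\kappa\cJ\ge c\,\cN-C$ and $\cF\ge c\,m_4-C$. On $\cP_L$ we also have $\cF\le C(1+\cN)^{2/3}$.
\item[(ii)] Let $\mu^n\to\mu$, where $\mu^n\in\cP$, or $\mu^n\in\cP_{L_n}$ with $L_n\to\infty$. Let $(\lambda,\alpha,W)$ converge as well. Then each of $\cN$, $\cF$ and $\cD_{\gamma,r}-\kappa\cJ$ is lower semicontinuous along this sequence.
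\end{enumerate}
\end{lemma}
\begin{proof}
The function $\nabla_0\Phi_\lambda$ is the sum of a cubic polynomial and $\lambda_1V_0u_0$, and $V_0$ is bounded. Integrate by parts every product of $s_0$ with a polynomial, and complete the square. This gives
\begin{equation}\label{square}
\cD_{\gamma,r}-\kappa\cJ=(\sigma^2-\kappa)\mu(|s_0-v|^2)+\lambda_1\beta(\gamma-\kappa\lambda_1\beta)m_6(\mu)+\mu(g),
\end{equation}
where $v=\frac{\sigma^2-2\kappa}{2(\sigma^2-\kappa)}\lambda_1V_0u_0$ and $g$ has degree at most $4$. The first bound in (i) follows. The other two follow from the bounds on $\cE$ above.

For (ii), $m_k$ is lower semicontinuous, and so is $\cI$ by \eqref{fisher}. In \eqref{square} we may assume by (i) that $m_6(\mu^n)$ is bounded. Then the last term converges. The first is lower semicontinuous because
$\mu(|s_0-v|^2)=\sup_\xi\mu(2\dv_0\xi-2v\cdot\xi-|\xi|^2)$.

For $\cF$ we may assume that $m_4(\mu^n)$ is bounded. Then terms of degree $2$ converge, and $\int\rho_R\log\rho_R$ is lower semicontinuous for each $R$. Cut $\Lambda_L$ into cubes of side $R$ and $O(RL^{d-1})$ single sites. Superadditivity gives $\cE\ge R^{-d}\int\rho_R\log\rho_R-o(1)$ as $L\to\infty$, along any sequence on which $\cF$ is bounded. Taking the supremum over $R$ finishes the proof.
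\end{proof}

Call $\mu\in\cP_L$ {\em admissible} if it has finite entropy and finite moments of all orders. A bound on $\cF(\mu|\lambda)$ for one $\lambda\in\HH$ is equivalent to a bound on $\cE(\mu)$ and $m_4(\mu)$. We write $\cF(\mu)=\cF(\mu|(1,0))$.

\begin{lemma}\label{apriori}
For every $t_0\in\R$ and $\mu_{t_0}\in\cP_L$, equation \eqref{CGL} has a global solution, unique in law. Its law $\mu_t$ is admissible for $t>t_0$. For $\lambda\in\HH$ and $t_0<t_1\le t_2$,
\begin{gather}
\cF(\mu_{t_2}|\lambda)-\cF(\mu_{t_1}|\lambda)=-\int_{t_1}^{t_2}\cD_t(\mu_t|\lambda)\,\d t,\label{balance}\\
\cF(\mu_{t_1})\le C\big(1+(t_1-t_0)^{-2}\big),\qquad \cF(\mu_{t_2})\le\max\{\cF(\mu_{t_1}),C\},\label{Fbound}\\
\int_{t_1}^{t_2}\cN(\mu_t)\,\d t\le C\big(1+|\cF(\mu_{t_1})|+t_2-t_1\big).\label{Nbound}
\end{gather}
One may take $t_1=t_0$ if $\mu_{t_0}$ is admissible. The constants are uniform for $W$ in bounded subsets of $C^1$.
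\end{lemma}
\begin{proof}
Since $XM=0$, the generator applied to $M^k$ is at most $C_{k,L}-c_{k,L}M^{k+1}$. So there is no explosion, and all moments at times $t>t_0$ are bounded independently of the initial law. The drift is continuous and the noise is additive and nondegenerate. Hence the solution is unique in law and has the Feller property \cite[Chapters 10 and 11]{SV}.

Let $\mu_{t_0}$ be admissible. The drift is then square integrable with respect to $\mu_t\,\d t$ on bounded intervals. Together with finite initial entropy and finite moments, this implies that $\cI(\mu_t)$ is locally integrable \cite[Section 7.4]{BKRS}. So $\mu_t$ solves the continuity equation with the square integrable velocity $v=\veps^{-1}X+F+\sigma^2s$. By the chain rule for the entropy along such curves \cite[Chapter 10]{AGS},
\[
\frac{\d}{\d t}\cE(\mu_t)=-\mu_t(s_0\cdot v_0),\qquad \frac{\d}{\d t}\la\lambda,\mu_t(q)\ra=\mu_t(\nabla_0\Phi_\lambda\cdot v_0).
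\]
The field $X$ drops out of both, being divergence free with $X\Phi_\lambda=0$. This is \eqref{balance}.

By Lemma \ref{lsc}(i), $y=\cF(\mu_t)$ satisfies $y\ge-C$ and $y'\le C-c\,\cN(\mu_t)\le C-c\,y_+^{3/2}$. This gives \eqref{Fbound} and \eqref{Nbound}. Any $\mu_{t_0}\in\cP_L$ is a weak limit of admissible laws. The first bound in \eqref{Fbound} passes to the limit by the Feller property and lower semicontinuity. Thus $\mu_{t_1}$ is admissible, and we can restart from $t_1$.
\end{proof}

\section{The ergodic theorem for the fast motion}\label{sec3}

\subsection{Rough interactions and Gibbs states}

For a continuous function $g$ on $\T^2$ with mean zero, let $\|g\|_{-1}$ be the infimum of $\|E_1\|_\infty+\|E_2\|_\infty$ over all representations $g=\partial_1E_1+\partial_2E_2$ with $E_i$ and $\partial_iE_i$ continuous on $\T^2$. For vectors we add the norms of the components. Integration in one variable at a time shows that $\|g\|_{-1}\le C\|g\|_\infty$. Also $\|e^{i\la k,I\ra}\|_{-1}\le\sqrt2/|k|$.

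Let $\hat W(k)$ be the Fourier coefficients of $W$. We call $k\in\Z^2\setminus\{0\}$ {\em active} if
\begin{equation}\label{active}
|\hat W(k)|>|k|^{-11/10},\qquad \big\|e^{-i\la k,I\ra}\nabla W-ik\hat W(k)\big\|_{-1}<\frac{\log|k|}{|k|}.
\end{equation}
The first inequality says that the mode is large, and the second that it is isolated. The roughness condition is the following.
\begin{itemize}
\item[{\bf(H$_W$)}] Every open arc of the unit circle contains $k/|k|$ for infinitely many active $k$.
\end{itemize}

\begin{lemma}
The function \eqref{Weier} satisfies {\rm(H$_W$)}. The functions satisfying {\rm(H$_W$)} form a dense $G_\delta$ subset of $C^1(\T^2)$.
\end{lemma}
\begin{proof}
In \eqref{Weier} the Fourier series of $\nabla W$ converges absolutely, and all other frequencies are at distance at least $\frac45|k_n|$ from $k_n$. So $k_n$ is active for large $n$. The directions are dense since $(3+4i)/5$ is not a root of unity.

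Fix an arc and a number $R$. The functions having an active $k$ with $|k|>R$ and direction in this arc form an open set. This set is dense: add $4|k|^{-11/10}\cos\la k,I\ra$, with $|k|$ large, to a trigonometric polynomial. Now intersect over rational arcs and integers $R$.
\end{proof}

\begin{definition}
Let $\mu\in\cP$ with $\cN(\mu)<\infty$. We call $\mu$ {\em stationary} if $\mu(Xg)=0$ for all test functions $g$. We call it a {\em Gibbs state} with parameter $\lambda\in\R^2$ if $s_0=\nabla_0\Phi_\lambda$. Let $\cG$ be the set of measures in $\cP$ almost all of whose ergodic components are Gibbs states.
\end{definition}

This is the usual notion of Gibbs state. Indeed, let $\Phi_{\lambda,B}$ be the sum of the terms of $\Phi_\lambda$ which involve $u_B$. The identity $s=\nabla\Phi_\lambda$ says that $e^{\Phi_{\lambda,B}}\mu$ is invariant under translations of the variable $u_B$. Equivalently, the conditional density of $u_B$ is proportional to $e^{-\Phi_{\lambda,B}}$.

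Write $u_x=\sqrt{2I_x}\,e^{i\varphi_x}$ and $D_x=\partial/\partial\varphi_x$. Then
\begin{equation}\label{polar}
X=\sum_x\big(j_x\,\partial_{I_x}-(\partial_{I_x}H)D_x\big),\qquad
j_x=D_xH=-\alpha\sum_{z\sim x}|u_x||u_z|\sin(\varphi_z-\varphi_x).
\end{equation}
Note that $j_x=-\alpha\sum_{z\sim x}(iu_x)\cdot u_z$ is a nonzero polynomial which does not involve $W$.

\begin{lemma}\label{gibbs}
\begin{enumerate}
\item[(i)] If $\mu\in\cP$ has score $s$, then almost every ergodic component of $\mu$ has score $s$.
\item[(ii)] If $\nu$ is a Gibbs state and $g$ is a gauge invariant test function, then $\nu(Xg)=0$.
\item[(iii)] Let $\nu^n$ be Gibbs states for $(\alpha_n,W_n)$ with parameters $\lambda^n$ and $\sup_n\cN(\nu^n)<\infty$. Suppose that $\nu^n\to\nu$ and $(\alpha_n,W_n)\to(\alpha,W)$ in $\R\times C^1$, where $\alpha\ne0$ or $W=0$. Then $\lambda^n$ converges, and $\nu$ is a Gibbs state with the limiting parameter.
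\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $f$ be bounded and translation invariant. Approximate it in $L^2(\mu)$ by a test function, and average the latter over the translations in a large cube. This does not increase the error, and makes the gradient in $u_0$ uniformly small. Hence $\mu(f\nabla_0g)=\mu(fgs_0)$. As $f$ is arbitrary, \eqref{score} holds for almost every component, simultaneously for a countable determining family of $g$.

(ii) If $g$ depends on $u_B$, then $\nu(Xg)=\sum_{x\in B}\nu(gX_x\cdot s_x)=\lambda_2\sum_{x\in B}\nu(gj_x)$. If $\lambda_1\neq0$, the last sum equals $\lambda_1^{-1}\nu(\sum_xD_xg)=0$. If $\lambda_1=0$, then $\nu$ is invariant under the rotation of each spin. The sum vanishes again, because $\sum_{x\in B}j_x$ is linear in the spins outside $B$.

(iii) We have $\cN(\nu)<\infty$, so $\nu$ has absolutely continuous marginals. For $\xi\ne0$, the function $\nabla_0\Phi_\xi$ is nonzero almost everywhere: either its angular part $\xi_1j_0$ is, or it is itself a nonzero polynomial. If $|\lambda^n|\to\infty$ and $\lambda^n/|\lambda^n|\to\xi$ along a subsequence, the bound on $\cI(\nu^n)$ gives $\nu(|\nabla_0\Phi_\xi|^2)=0$, which is impossible. So $\lambda^n$ is bounded. Passing to the limit in \eqref{score}, we see that every limit point is a parameter of $\nu$. The parameter is unique by the same nonvanishing.
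\end{proof}

\subsection{Stationary states}

In this subsection $W$ satisfies (H$_W$) and $\mu$ is stationary. The letter $B$ denotes an arbitrary finite box which contains all sites within distance $4$ of the sites $x,y$ under discussion. Put $\cT_B=C_c^\infty((\C^*)^B)$.

Define the angular and radial scores $\eta_x=(iu_x)\cdot s_x$ and $\pi_x=u_x\cdot s_x/|u_x|^2$. Since Lebesgue measure is $\d I_x\,\d\varphi_x$,
\begin{equation}\label{ibp}
\mu(D_xg)=\mu(\eta_xg),\qquad\mu(\partial_{I_x}g)=\mu(\pi_xg).
\end{equation}
By cut-off and mollification, each formula holds whenever $g$ is local, vanishes for $u_x$ outside a compact subset of $\C^*$, and has degree at most $3$ together with the one derivative involved.

The angular score has one derivative along the flow.

\begin{lemma}\label{transport}
Let $\zeta_x=\sum_z\big(\pi_zD_zj_x-\eta_z\partial_{I_z}j_x\big)$. Then $\mu(\eta_xXg)=\mu(\zeta_xg)$ for all $g\in\cT_B$.
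\end{lemma}
\begin{proof}
Let $X'$ be the field \eqref{polar} with a smooth function $W'$ in place of $W$. As $W'$ does not depend on the angles,
\[
D_xX'g-X'D_xg=\sum_z\big(\partial_{I_z}(gD_zj_x)-D_z(g\,\partial_{I_z}j_x)\big).
\]
By \eqref{ibp}, $\mu(\eta_xX'g)-\mu(X'D_xg)=\mu(\zeta_xg)$. Let $W'\to W$ in $C^1$ and use $\mu(XD_xg)=0$.
\end{proof}

Fix neighbours $x$ and $y=x+e$, where $e\in\{e_1,\dots,e_d\}$. Write $\mathbf I=(I_x,I_y)$, and define $\mathbf j$, $\mathbf D$, $\boldsymbol\eta$, $\boldsymbol\zeta$ likewise. For a unit vector $p\in\R^2$ put $j_p=\la p,\mathbf j\ra$, and define $D_p$, $\eta_p$, $\zeta_p$ likewise. Since $X\la p,\mathbf I\ra=j_p$, the hypersurface $\{j_p=0\}$ consists of the turning points of $\la p,\mathbf I\ra$. The next lemma says, in weak form, that $\eta_p$ vanishes on it. This is the only place where (H$_W$) is used.

\begin{lemma}\label{turn}
If $p_1p_2\neq0$ and $\chi\in\cT_B$, then
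\begin{equation}\label{half}
\mu\big(1_{\{j_p>0\}}(\zeta_p\chi-\eta_pX\chi)\big)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Take a sequence of active $k$ with $N=|k|\to\infty$ whose directions tend to the given vector. Until the last step we write $p=k/N$, so that $|p_1|,|p_2|\ge c$. Constants may depend on $\mu$ and $\chi$, but not on $k$. Put
\[
w=N^{-2/9},\qquad \ell=w^2/\log N .
\]
Let $\psi\ge0$ be smooth, supported in $[-1,1]$, positive on $[-\frac12,\frac12]$ and of integral one. Put $\Theta(t)=\int_{-\infty}^t\psi$ and $\psi_w=w^{-1}\psi(j_p/w)$.

{\em Step 1: two basic estimates.}
Let $S={\rm supp}\,\chi\cap\{|j_p|\le w\}$. Let $\omega$ be the sum of $(1+|u_z|^2)^{1/2}$ over the sites $z\notin B$ adjacent to $B$. The site $x-e$ is a neighbour of $x$ but not of $y$, so $(iu_x)\cdot\nabla_{x-e}\,j_p=-\alpha p_1|u_x|^2$. Applying this derivative to $\omega\,\Theta(j_p/2w)$ and using \eqref{score}, we find
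\[
\frac{|\alpha p_1|}{2w}\mu\big(\omega|u_x|^2\psi(j_p/2w)\big)\le\mu(\omega|u_x||s_{x-e}|)<\infty .
\]
Since $|u_x|\ge c$ on the support of $\chi$, this gives
\begin{equation}\label{strip}
\mu(\omega1_S)\le Cw .
\end{equation}
Now let $z\in B$, and let $E$ and $\partial_{I_z}E$ be bounded continuous local functions. Suppose that $h$ is supported in $S$, with $|h|\le K\omega$ and $|\partial_{I_z}h|\le K\omega/\ell'$ for some $\ell'\le w$. Then \eqref{ibp} and \eqref{strip} yield
\begin{equation}\label{osc}
|\mu(h\,\partial_{I_z}E)|=|\mu(Eh\pi_z)-\mu(E\,\partial_{I_z}h)|\le CK\|E\|_\infty\,w/\ell' .
\end{equation}
We shall also use that $e_k=e^{-i\la k,\mathbf I\ra}$ is the derivative, in either one of $I_x$ and $I_y$, of a function bounded by $C/N$.

{\em Step 2: an oscillating test function.}
Let $W_\ell$ be the mollification of $W$ at scale $\ell$, and let $X^\ell$ be the corresponding field. Put $G=\chi\psi_wX^\ell j_p\in\cT_B$. It is supported in $S$. For $m\le2$, the derivatives of order $m$ of $G$ are bounded by $Cw^{-1}\ell^{-m}$, and those of $j_pG$ by $C\ell^{-m}$.

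Separate the rough term on our bond by writing $X=\tilde X-\la\nabla W(\mathbf I),\mathbf D\ra$. The equation $\mu(X(e_kG))=0$ reads
\begin{equation}\label{test}
\mu\big(\la e_k\nabla W(\mathbf I),\mathbf DG\ra\big)=\mu(e_k\tilde XG)-iN\mu(e_kj_pG).
\end{equation}
By \eqref{active}, and \eqref{osc} with $K=C/(w\ell)$ and $\ell'=\ell$, the left side equals
\[
iN\hat W(k)\,\mu(D_pG)+O(N^{-1}\ell^{-2}\log N).
\]

The function $\tilde XG$ is a finite sum of first derivatives of $G$ multiplied by coefficients of two kinds. Those of the first kind do not involve $W$; on the support of $\chi$ they are $O(\omega)$, and so are their derivatives in $I_x$. Those of the second kind are first derivatives of $W$ on another bond; they are bounded, and independent of at least one of $I_x$, $I_y$. We apply \eqref{osc} in the variable $I_x$ in the first case, and in the missing variable in the second. This gives $|\mu(e_k\tilde XG)|\le CN^{-1}\ell^{-2}$.

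For the last term of \eqref{test}, one integration by parts gives
\[
N|\mu(e_kj_pG)|\le C\mu(1_S|\pi_x|)+C\big|\mu\big(e_k\partial_{I_x}(j_pG)\big)\big|\le Cw^{1/2}+CN^{-1}\ell^{-2},
\]
by the Cauchy-Schwarz inequality, \eqref{strip} and \eqref{osc}. Since $N|\hat W(k)|>N^{-1/10}$, we conclude that
\begin{equation}\label{small}
|\mu(\eta_pG)|=|\mu(D_pG)|\le CN^{1/10-1/9}\log^3N\to0 .
\end{equation}

{\em Step 3: removing the mollification.}
The difference $Xj_p-X^\ell j_p$ is a finite sum of terms $f\,\partial_{I_z}E$. Here $f$ is a polynomial and $E$ is $W-W_\ell$ evaluated on some bond, so that $\|E\|_\infty\le C\ell$. As $E$ does not depend on the angles, \eqref{ibp} and \eqref{osc}, with $K=Cw^{-2}$ and $\ell'=w$, give
\[
|\mu(\eta_p\chi\psi_wf\,\partial_{I_z}E)|=|\mu(D_p(\chi\psi_wf)\,\partial_{I_z}E)|\le C\ell w^{-2}\to0 .
\]
Together with \eqref{small}, this shows that $\mu(\eta_p\chi\psi_wXj_p)\to0$.

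{\em Step 4: conclusion.}
Lemma \ref{transport} with $g=\chi\Theta(j_p/w)$ gives
\[
\mu\big(\Theta(j_p/w)(\zeta_p\chi-\eta_pX\chi)\big)=\mu(\eta_p\chi\psi_wXj_p)\to0 .
\]
For the limiting direction, $j_p\ne0$ almost everywhere. Dominated convergence yields \eqref{half}.
\end{proof}

\begin{lemma}\label{parallel}
There is a translation invariant function $a$ such that $\eta_x=a\,j_x$ for all $x$, $\mu$-almost everywhere.
\end{lemma}
\begin{proof}
Let $\chi\in\cT_B$ be supported in $\{\mathbf j\neq0\}$, and put $\mathbf n=\mathbf j/|\mathbf j|$. The integral of $p\,1_{\{j_p>0\}}$ over the unit circle is $2\mathbf n$. So integrating \eqref{half} in $p$ gives
\[
\mu\big(\la\boldsymbol\zeta,\mathbf n\ra\chi-\la\boldsymbol\eta,\mathbf n\ra X\chi\big)=0 .
\]
By Lemma \ref{transport}, applied to the two components of $\chi\mathbf n$, the left side equals $\mu(\chi\la\boldsymbol\eta,X\mathbf n\ra)$. Since $B$ and $\chi$ are arbitrary, $\la\boldsymbol\eta,X\mathbf n\ra=0$ almost everywhere. That is,
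\[
(\eta_yj_x-\eta_xj_y)\,(j_xXj_y-j_yXj_x)=0 .
\]
Let $z=x+3e$. The second factor is the sum of $-\alpha^2j_x\,u_y\cdot u_z$ and a function independent of $\varphi_z$, and $j_x$ does not depend on $u_z$. By Fubini's theorem this factor is nonzero Lebesgue almost everywhere, hence $\mu$-almost everywhere. Thus $\eta_x/j_x=\eta_y/j_y$ on every bond. The common value is translation invariant.
\end{proof}

We can now prove the ergodic theorem.

\begin{theorem}\label{ergodic}
Let $d\ge1$, $\alpha\neq0$, $\beta>0$, and let $W$ satisfy {\rm(H$_W$)}. Suppose that $\mu\in\cP$, $\cI(\mu)+m_6(\mu)<\infty$, and $\mu(Xg)=0$ for all test functions $g$. Then $\mu\in\cG$.
\end{theorem}
\begin{proof}
Put $b_x=\pi_x-a\,\partial_{I_x}H$. By Lemma \ref{parallel} and \eqref{polar},
\begin{equation}\label{zeta}
\zeta_x+aXj_x=\sum_zb_zD_zj_x .
\end{equation}
Apply Lemma \ref{transport} at the site $x$ to $j_yg$, and at the site $y$ to $j_xg$, and subtract. The terms containing $Xg$ cancel, since $\eta_xj_y=\eta_yj_x$. As $g$ is arbitrary, we obtain
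\[
j_y(\zeta_x+aXj_x)=j_x(\zeta_y+aXj_y).
\]
So \eqref{zeta} equals $a'j_x$ for a translation invariant function $a'$. Written out, this is
\begin{equation}\label{trig}
\sum_{z\sim x}|u_z|\big[(b_z-b_x)\cos(\varphi_z-\varphi_x)-a'\sin(\varphi_z-\varphi_x)\big]=0 .
\end{equation}

Let $\nu$ be a typical ergodic component of $\mu$. By Lemma \ref{gibbs}(i) it has the same score, so $\eta_x=aj_x$ and \eqref{trig} hold $\nu$-almost everywhere with constants $a$ and $a'$. Stationarity is not needed any more.

Fix $y\sim x$. Let $K=-\alpha\sum_{z\sim y}u_y\cdot u_z$ be the part of $H$ which depends on $\varphi_y$, and let $\tilde\nu=e^{aK}\nu$. For $g\in\cT_B$, and for $z=x$ or $z\sim x$, formula \eqref{ibp} gives
\[
\tilde\nu(D_yg)=0,\qquad \tilde\nu(b_zg)=\tilde\nu\big(\partial_{I_z}g-a\,g\,\partial_{I_z}(H-K)\big).
\]
The operator acting on $g$ in the last expression commutes with $D_y$, and the first identity requires differentiability in $\varphi_y$ only. Hence $\tilde\nu(b_zD_yg)=0$ as well. Let $[g]$ be the average of $g$ over $\varphi_y$. Since $g-[g]\in D_y\cT_B$, we get
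\begin{equation}\label{indep}
\tilde\nu(g)=\tilde\nu([g]),\qquad\tilde\nu(b_zg)=\tilde\nu(b_z[g]).
\end{equation}

Multiply \eqref{trig} by $[g]\cos(\varphi_y-\varphi_x)/|u_y|$ and integrate with respect to $\tilde\nu$. By \eqref{indep} we may average each trigonometric factor over $\varphi_y$. Only $\cos^2(\varphi_y-\varphi_x)$ survives, so
\[
\tilde\nu\big((b_y-b_x)g\big)=\tilde\nu\big((b_y-b_x)[g]\big)=0 .
\]
Therefore $b_x=b_y$ on every bond. By ergodicity the common value is a constant $b$. We have shown that $\eta_x=aD_xH$ and $\pi_x=a\,\partial_{I_x}H+b$. This means that $s_x=\nabla_x(aH+bM)$, so $\nu$ is a Gibbs state.
\end{proof}

\section{The first Bogolyubov theorem}\label{sec4}

In the averaging results, $W$ satisfies (H$_W$) and we fix arbitrary sequences
\begin{equation}\label{regime}
\veps_n\to0,\qquad L_n\to\infty,\qquad W_n\to W\ \text{ in }C^1(\T^2).
\end{equation}
The main case is $W_n=W$. We write $\mu^n_t\in\cP_{L_n}$ for the law of a solution of \eqref{CGL} with these parameters. Functionals of $\mu^n_t$ are computed with $W_n$, and those of limiting measures with $W$.

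\subsection{Local equilibrium}

\begin{prop}\label{young}
Let $J_n=[t_n,t_n+T_n]$ with $\inf T_n>0$. Assume that $\mu^n_{t_n}$ is admissible and $\sup_n\cF(\mu^n_{t_n})<\infty$. Let $\tau$ be uniformly distributed on $[0,1]$, and put $\mu^n=\mu^n_{t_n+\tau T_n}$. Along a subsequence, $(\tau,\mu^n)$ converges in law to a random element $(\tau,\mu)$ of $[0,1]\times\cP$ with the following properties.
\begin{enumerate}
\item[(i)] $\E\,\cN(\mu)<\infty$, and $\mu\in\cG$ almost surely.
\item[(ii)] If $\phi$ is continuous and $g$ has degree at most $4$, then $\E[\phi(\tau)\mu^n(g)]\to\E[\phi(\tau)\mu(g)]$.
\item[(iii)] If $\lambda\in C^1([0,1];\HH)$ and $0\le\kappa\le\kappa_0$, then
\[
\liminf_{n\to\infty}\E\big[(\cD_{t_n+\tau T_n}-\kappa\cJ)(\mu^n|\lambda(\tau))\big]\ge\E\big[(\bar\cD-\kappa\cJ)(\mu|\lambda(\tau))\big].
\]
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{apriori}, $m_4(\mu^n)\le C$ and $\E\,\cN(\mu^n)\le C$. So a subsequence converges in law. By Skorokhod's theorem we may assume almost sure convergence, and we keep the letter $\tau$ for the first coordinate. Lemma \ref{lsc} and Fatou's lemma give $\E\,\cN(\mu)\le C$. A function of degree $4$ can be approximated by a test function with an error at most $\delta(1+|u_B|^6)$, for any $\delta>0$. This proves (ii).

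For a test function $g$, It\^o's formula gives
\begin{equation}\label{ito}
\veps_n\frac{\d}{\d t}\mu^n_t(g)=\mu^n_t(Xg)+O\big(\veps_n+\|W_n-W\|_{C^1}\big).
\end{equation}
Averaging over $J_n$, we see that the barycentre $\bar\mu=\E\mu$ satisfies $\bar\mu(Xg)=0$. By \eqref{fisher}, $\cN(\bar\mu)\le\E\,\cN(\mu)$. Theorem \ref{ergodic} shows that $\bar\mu\in\cG$. By uniqueness, the ergodic decomposition of $\bar\mu$ is the average of the decompositions of the measures $\mu$. Hence $\mu\in\cG$ almost surely, which is (i).

Next we average the coefficients. Let $f$ be $\gamma-\bar\gamma$ or $r-\bar r$. Let $\phi\in C^1[0,1]$, let $g$ be gauge invariant of degree at most $4$, and put $z_n(t)=\phi((t-t_n)/T_n)\mu^n_t(g)$. We claim that
\begin{equation}\label{kbm}
\frac1{T_n}\int_{J_n}f(t/\veps_n)z_n(t)\,\d t\to0 .
\end{equation}
As above, we may assume that $g$ is a gauge invariant test function. By \eqref{ito}, (i) and Lemma \ref{gibbs}(ii),
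\[
\limsup_{n\to\infty}\frac{\veps_n}{T_n}\int_{J_n}|z_n'|\,\d t\le C\,\E|\mu(Xg)|=0 .
\]
Write $f=f_S+b_S'$, where
\[
f_S(t)=\frac1S\int_0^Sf(t+v)\,\d v,\qquad b_S(t)=-\int_0^S\Big(1-\frac vS\Big)f(t+v)\,\d v .
\]
For fixed $S$ the function $b_S$ is bounded, so its contribution to \eqref{kbm} tends to zero after an integration by parts. By (G), $f_S\to0$ uniformly as $S\to\infty$. This proves \eqref{kbm}.

Finally,
\[
\cD_{\gamma,r}=\cD_{\gamma_0,0}+(\gamma-\gamma_0)\,\mu(\lambda_1\beta|u_0|^6+g_1)+r\,\mu(g_2),
\]
where $g_1,g_2$ are gauge invariant, of degree at most $4$, and affine in $\lambda$. Replacing $|u_0|^6$ by $\min\{|u_0|^6,K\}$ decreases the right side. We apply Lemma \ref{lsc} and Fatou's lemma to $\cD_{\gamma_0,0}-\kappa\cJ$, and \eqref{kbm} and (ii) to the other terms. Letting $K\to\infty$ gives (iii).
\end{proof}

\begin{theorem}\label{loceq}
Assume {\rm(H)}, {\rm(G)}, {\rm(H$_W$)} and \eqref{regime}. For arbitrary initial laws $\mu^n_0\in\cP_{L_n}$ and every $T>0$,
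\[
\lim_{n\to\infty}\int_0^T\dist(\mu^n_t,\cG)\,\d t=0 .
\]
\end{theorem}
\begin{proof}
By \eqref{Fbound}, Proposition \ref{young} applies on $[\delta,T]$ for each $\delta\in(0,T)$, and along any subsequence. The function $\dist(\cdot,\cG)$ is bounded and continuous.
\end{proof}

\subsection{The averaged equation}

Let $\nu_{\lambda,L}$ be the probability measure on $\C^{\Lambda_L}$ with density $\exp(-\Phi_\lambda-L^dP_L(\lambda))$. The next definition expresses the absence of phase transition. It involves equilibrium quantities only.

\begin{definition}\label{regular}
An open set $\cU\subset\HH$ is {\em regular} if the following hold.
\begin{enumerate}
\item[(i)] $P_L\to P$ pointwise on $\cU$, where $P\in C^3(\cU)$ and $\nabla^2P$ is positive definite.
\item[(ii)] For $\lambda\in\cU$ there is exactly one Gibbs state $\nu_\lambda$. The map $\lambda\mapsto\nu_\lambda(g)$ is $C^1$ for every $g$ of finite degree.
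\item[(iii)] The relative entropy per site $\cH(\mu|\lambda)=\cF(\mu|\lambda)+P(\lambda)$ is nonnegative on $\cP$, and vanishes exactly at $\mu=\nu_\lambda$.
\end{enumerate}
\end{definition}

For $d=1$ the whole half-plane $\HH$ is regular; see Proposition \ref{oned}. By (iii), the function $\cH(\nu_\lambda|\cdot)$ is minimal at $\lambda$, so $\nu_\lambda(q)=-\nabla P(\lambda)$.

Let $\bar F_0=\Delta u_0+\bar ru_0-\bar\gamma|u_0|^2u_0$. For a Gibbs state $\nu$ with parameter $\lambda'$, define $A(\nu)\in\R^2$ by
\begin{equation}\label{defA}
\la\xi,A(\nu)\ra=\nu\big(\nabla_0\Phi_\xi\cdot(\sigma^2\nabla_0\Phi_{\lambda'}+\bar F_0)\big),\qquad\xi\in\R^2 .
\end{equation}
For instance, the mass component is $2\sigma^2+\nu\big(\bar r|u_0|^2-\bar\gamma|u_0|^4-\sum_j|u_{e_j}-u_0|^2\big)$. By definition,
\begin{equation}\label{DA}
\bar\cD(\nu|\lambda)=\la\lambda'-\lambda,A(\nu)\ra .
\end{equation}
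On a regular set, the averaged equation \eqref{ave} takes the form $\dot\lambda=-(\nabla^2P(\lambda))^{-1}A(\nu_\lambda)$. Its right side is $C^1$, so it has unique local solutions.

\begin{lemma}\label{quad}
Let $\lambda:[0,T]\to\cU$ solve \eqref{ave} in a regular set. There is $C$ such that, for $t\in[0,T]$ and all $\mu\in\cG$ with $\cN(\mu)<\infty$,
\[
\mathcal R_t(\mu):=-\bar\cD(\mu|\lambda(t))+\big\la\dot\lambda(t),\mu(q)+\nabla P(\lambda(t))\big\ra\le C\,\cH(\mu|\lambda(t)).
\]
\end{lemma}
\begin{proof}
Both sides are averages over the ergodic components; for the left side this follows from Lemma \ref{gibbs}(i). So let $\mu=\nu$ be a Gibbs state with parameter $\lambda'$, and write $\lambda=\lambda(t)$. Choose $\delta>0$ such that the closed $\delta$-neighbourhood of the path lies in $\cU$.

If $|\lambda'-\lambda|\le\delta$, then $\nu=\nu_{\lambda'}$. By \eqref{DA}, Taylor's formula and \eqref{ave},
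\[
\mathcal R_t(\nu)=-\big\la\lambda'-\lambda,A(\nu_{\lambda'})-A(\nu_\lambda)\big\ra+O(|\lambda'-\lambda|^2)\le C|\lambda'-\lambda|^2 .
\]
On the other hand,
$\cH(\nu_{\lambda'}|\lambda)=P(\lambda)-P(\lambda')-\la\nabla P(\lambda'),\lambda-\lambda'\ra\ge c|\lambda'-\lambda|^2$.

Now let $|\lambda'-\lambda|>\delta$. By Lemma \ref{lsc}(i), $\mathcal R_t(\nu)\le C-c\,\cN(\nu)$. So we may assume $\cN(\nu)\le C$, and it suffices to bound $\cH(\nu|\lambda)$ away from zero. If this fails, there are such states $\nu^m\to\nu$ and times $t_m\to t$ with $\cH(\nu^m|\lambda(t_m))\to0$. Lower semicontinuity gives $\nu=\nu_{\lambda(t)}$. By Lemma \ref{gibbs}(iii), the parameters of $\nu^m$ tend to $\lambda(t)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{first}
Assume {\rm(H)}, {\rm(G)}, {\rm(H$_W$)} and \eqref{regime}. Let $\lambda:[0,T]\to\cU$ solve \eqref{ave} in a regular set. Suppose that the initial laws are admissible and $\cH(\mu^n_0|\lambda(0))\to0$; for example, $\mu^n_0=\nu_{\lambda(0),L_n}$. Then
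\[
\lim_{n\to\infty}\sup_{0\le t\le T}\Big(|\cH(\mu^n_t|\lambda(t))|+\dist(\mu^n_t,\nu_{\lambda(t)})\Big)=0 .
\]
\end{theorem}
\begin{proof}
Put $h_n(t)=\cH(\mu^n_t|\lambda(t))$ and $h=\limsup_nh_n$. These functions are uniformly bounded by Lemma \ref{apriori}. By \eqref{balance},
\begin{equation}\label{hprime}
h_n'(t)=-\cD_t(\mu^n_t|\lambda(t))+\big\la\dot\lambda(t),\mu^n_t(q)+\nabla P(\lambda(t))\big\ra\le C .
\end{equation}
Fix $t>0$ and a subsequence along which $h_n(t)\to h(t)$. Apply Proposition \ref{young} on $[0,t]$, then Lemma \ref{quad}, then Lemma \ref{lsc}(ii) with Fatou's lemma. We obtain
\[
h(t)\le t\,\E\,\mathcal R_{\tau t}(\mu)\le Ct\,\E\,\cH(\mu|\lambda(\tau t))\le C\limsup_{n\to\infty}\int_0^th_n(v)\,\d v\le C\int_0^th(v)\,\d v .
\]
Gronwall's lemma gives $h\le0$. In view of \eqref{hprime}, it follows that $\limsup_n\sup_th_n(t)\le0$.

Let $t_n\to t$ in $[0,T]$, and suppose that $\mu^n_{t_n}\to\mu$ along a subsequence. Along it,
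$0\le\cH(\mu|\lambda(t))\le\liminf h_n(t_n)\le\limsup h_n(t_n)\le0$.
So $\mu=\nu_{\lambda(t)}$ and $h_n(t_n)\to0$. The theorem follows by compactness.
\end{proof}

\begin{remark}\label{smooth}
The sequence $W_n$ in \eqref{regime} is arbitrary. So, for each prescribed error, the conclusion holds up to that error for all small $\veps$, all large $L$, and all interactions in a $C^1$ neighbourhood of $W$. This neighbourhood contains trigonometric polynomials, for which the Hamiltonian is real analytic. The same applies to the theorems below.

For $d=1$ the averaged equation depends continuously on $W$, by Proposition \ref{oned}. Hence letting $\delta\to0$ in \eqref{Weier}, after the limit $n\to\infty$, yields the equation \eqref{ave} of the pure cubic lattice.
\end{remark}

\section{The second Bogolyubov theorem}\label{sec5}

For results on the whole time axis we use the following dissipativity condition.
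\begin{itemize}
\item[{\bf(D)}] There is a point $\lambda_*$ in a regular set such that $\la\lambda-\lambda_*,A(\nu)\ra>0$ for every Gibbs state $\nu$ with parameter $\lambda\neq\lambda_*$.
\end{itemize}
Letting $\lambda\to\lambda_*$ from all directions shows that $A(\nu_{\lambda_*})=0$. Along solutions of \eqref{ave}, the derivative of $\cH(\nu_\lambda|\lambda_*)$ is $-\la\lambda-\lambda_*,A(\nu_\lambda)\ra$. So (D) makes the relative entropy a strict Lyapunov function of the averaged equation. It holds for weak dispersion, and also near detailed balance.

\begin{lemma}\label{verify}
Let $d=1$, $\beta,\sigma,\bar\gamma>0$ and $\bar r\in\R$. There is $\delta_0>0$ such that {\rm(D)} holds whenever $\|W\|_{C^1}<\delta_0$ and $\min\{|\alpha|,|\alpha-\beta/\bar\gamma|\}<\delta_0$.
\end{lemma}
\begin{proof}
First let $W=0$. If $\alpha=\beta/\bar\gamma$, then $\bar F_0=-\sigma^2\nabla_0\Phi_{\lambda^0}$ with $\lambda^0=\sigma^{-2}(\bar\gamma/\beta,-\bar r)$. If $\alpha=0$, then $\bar F_0=u_1+u_{-1}-\sigma^2\nabla_0\Phi_{\lambda^0}$ with $\lambda^0=\sigma^{-2}(\bar\gamma/\beta,2-\bar r)$. In the latter case $u_{\pm1}$ do not contribute to \eqref{defA}, since Gibbs states are invariant under $u_0\mapsto-u_0$. In both cases, a Gibbs state with parameter $\lambda$ satisfies
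\begin{equation}\label{gram}
A(\nu)=\sigma^2K(\nu)(\lambda-\lambda^0),
\end{equation}
where $K(\nu)$ is the positive definite Gram matrix of $\nabla_0H$ and $\nabla_0M$ in $L^2(\nu)$.

Suppose that (D) fails for a sequence $(\alpha_n,W_n)$ tending to one of these two points. By Proposition \ref{oned}, the maps $\lambda\mapsto A(\nu_\lambda)$ converge in $C^1$ near $\lambda^0$. By \eqref{gram}, their limit vanishes at $\lambda^0$ and has a positive definite derivative there. So for large $n$ they are strictly monotone on a fixed open ball $O\ni\lambda^0$, and have zeros $\lambda^n_*\to\lambda^0$.

The failure of (D) therefore provides Gibbs states $\nu^n$ with parameters outside $O$ and $\bar\cD(\nu^n|\lambda^n_*)\le0$. By Lemmas \ref{lsc} and \ref{gibbs}(iii), a subsequence converges to a Gibbs state $\nu$ of the limiting system, with parameter outside $O$ and $\bar\cD(\nu|\lambda^0)\le0$. This contradicts \eqref{DA} and \eqref{gram}.
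\end{proof}

The next lemma rules out entropy hidden in long-range correlations.

\begin{lemma}\label{lsi}
Fix $\lambda\in\HH$. For each $R\ge3$ there is $C_R$ such that, for $L>R+2$ and all admissible $\mu\in\cP_L$ with $\cI(\mu)<\infty$,
\[
\cF(\mu|\lambda)+P_R(\lambda)\le C_R\,\cJ(\mu|\lambda)+CR^{-1}(1+m_2(\mu)).
\]
The constants are uniform for $W$ in bounded subsets of $C^1$.
\end{lemma}
\begin{proof}
Let $B$ be a cube of side $R$. Order the sites of $\Lambda_L$, and expand the conditional entropy of each translate of $B$ by the chain rule. Each site lies in $R^d$ translates, and further conditioning increases the mean logarithm of a conditional density. This gives the classical inequality
\[
\cE(\mu)\le R^{-d}\mu\big(\log\rho(u_B\,|\,u_{B^c})\big).
\]

As a function of $u_B$, the potential $\Phi_{\lambda,B}$ is the sum of a uniformly convex function and a bounded function. The constants do not depend on $u_{B^c}$, which enters only through affine terms and through $W$. By the Bakry-\'Emery criterion and the Holley-Stroock perturbation lemma \cite[Chapter 5]{BGL}, the measure $Z_B^{-1}e^{-\Phi_{\lambda,B}}\d u_B$ satisfies a logarithmic Sobolev inequality uniformly in $u_{B^c}$. Hence
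\[
\cE(\mu)\le-R^{-d}\mu(\Phi_{\lambda,B}+\log Z_B)+C_R\,\cJ(\mu|\lambda).
\]

Clearly $R^{-d}\mu(\Phi_{\lambda,B})=\la\lambda,\mu(q)\ra+O(R^{-1}(1+m_2(\mu)))$. The potential $\Phi_{\lambda,B}$ differs from the periodic potential on $B$ by at most $C\sum(1+|u_z|^2)$, where $z$ runs over the inner and outer boundary of $B$. Also $m_2(\nu_{\lambda,R})\le C$, because $\nu_{\lambda,R}(u_0\cdot\nabla_0\Phi_\lambda)=2$. So Jensen's inequality with respect to $\nu_{\lambda,R}$ gives
\[
R^{-d}\mu(\log Z_B)\ge P_R(\lambda)-CR^{-1}(1+m_2(\mu)).\qedhere
\]
\end{proof}

\begin{prop}\label{relax}
Assume {\rm(H)}, {\rm(G)}, {\rm(H$_W$)}, {\rm(D)} and \eqref{regime}. Let the solutions start at times $t_n^0$ from arbitrary laws in $\cP_{L_n}$, and let $t_n-t_n^0\to\infty$. Then $\cH(\mu^n_{t_n}|\lambda_*)\to0$ and $\mu^n_{t_n}\to\nu_{\lambda_*}$.
\end{prop}
\begin{proof}
Put $h_n(t)=\cH(\mu^n_t|\lambda_*)$. We only consider times $t\ge t_n^0+1$, at which $h_n$ is bounded by Lemma \ref{apriori}.

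{\em Step 1.} If $J_n$ are intervals with lengths $T_n\to\infty$, then
\begin{equation}\label{long}
\limsup_{n\to\infty}\frac1{T_n}\int_{J_n}h_n(t)\,\d t\le0 .
\end{equation}
Indeed, by \eqref{balance} the mean of $\cD_t(\mu^n_t|\lambda_*)$ over $J_n$ tends to zero. Proposition \ref{young} with $\kappa=0$ gives $\E\,\bar\cD(\mu|\lambda_*)\le0$. By \eqref{DA} and (D), applied to the ergodic components, $\mu=\nu_{\lambda_*}$ almost surely. The same proposition with $\kappa=\kappa_0$ now shows that the mean of $\cJ(\mu^n_t|\lambda_*)$ tends to zero. By Lemma \ref{lsi}, the left side of \eqref{long} is at most $P(\lambda_*)-P_R(\lambda_*)+C/R$. Let $R\to\infty$.

{\em Step 2.} If $0\le t_n-t_n'\le T$ for a fixed $T$, then
\begin{equation}\label{short}
\limsup_{n\to\infty}\big(h_n(t_n)-h_n(t_n')\big)\le0 .
\end{equation}
Along subsequences with $t_n-t_n'\to0$, this follows from $\cD_t\ge-C$. Along subsequences with $t_n-t_n'\ge c$, it follows from Proposition \ref{young}, since $\bar\cD(\cdot|\lambda_*)\ge0$ on $\cG$.

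{\em Step 3.} Suppose that $h_n(t_n)\ge2\delta>0$ along a subsequence. By \eqref{short}, for each $T$ we have $h_n\ge\delta$ on $[t_n-T,t_n]$ for all large $n$. By a diagonal choice, the same holds with some $T_n\to\infty$. This contradicts \eqref{long}. Thus $\limsup h_n(t_n)\le0$, and we conclude as at the end of the proof of Theorem \ref{first}.
\end{proof}

\begin{theorem}\label{second}
Assume {\rm(H)}, {\rm(G)}, {\rm(H$_W$)}, {\rm(D)} and \eqref{regime}.
\begin{enumerate}
\item[(i)] For each $n$, equation \eqref{CGL} has a unique solution in law $\hat\mu^n_t$ defined for all $t\in\R$, and $\hat\mu^n_t\in\cP_{L_n}$. It is constant in time if $\gamma,r$ are constant, and $\veps_nT$-periodic if they are $T$-periodic.
\item[(ii)] We have
\[
\lim_{n\to\infty}\sup_{t\in\R}\Big(|\cH(\hat\mu^n_t|\lambda_*)|+\dist(\hat\mu^n_t,\nu_{\lambda_*})\Big)=0 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
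(i) Fix $n$. By \eqref{Fbound} and the moment bounds in the proof of Lemma \ref{apriori}, every solution lies in a fixed ball with probability at least $\frac12$ after one unit of time. On a larger ball the drift is bounded uniformly in time. So the transition density over one more unit of time is bounded below on the first ball \cite{Ar}. This is Doeblin's condition, uniformly in the initial time.

Hence the evolution contracts the total variation distance at an exponential rate, which depends on $n$. Letting the initial time tend to $-\infty$ gives existence and uniqueness. Translation invariance and periodicity follow from uniqueness.

(ii) For an arbitrary sequence $t_n$, apply Proposition \ref{relax} with $t_n^0=t_n-n$.
\end{proof}

\section{Global averaging principle in weak sense}\label{sec6}

Let $\mathfrak B^n_T\subset\cP_{L_n}$ be the closure of the set of all laws $\mu^n_t$ of solutions started, at any time $t_0\le t-T$, from any law in $\cP_{L_n}$. These sets decrease in $T$, and they are compact for $T\ge1$ by Lemma \ref{apriori}. Therefore
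\[
\mathfrak A^n=\bigcap_{T\ge1}\mathfrak B^n_T
\]
is nonempty and compact. It is the smallest closed set which attracts $\cP_{L_n}$ uniformly in the initial time, i.e. the {\em uniform attractor} of \eqref{CGL}.

\begin{theorem}\label{global}
Assume {\rm(H)}, {\rm(G)}, {\rm(H$_W$)}, {\rm(D)} and \eqref{regime}.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there are $T$ and $n_0$ such that $\dist(\mu,\nu_{\lambda_*})\le\delta$ for all $n\ge n_0$ and $\mu\in\mathfrak B^n_T$. In particular,
\[
\lim_{n\to\infty}\sup_{\mu\in\mathfrak A^n}\dist(\mu,\nu_{\lambda_*})=0 .
\]
\item[(ii)] If the solution $\lambda(t)$ in Theorem \ref{first} exists in $\cU$ for all $t\ge0$, then
\[
\lim_{n\to\infty}\sup_{t\ge0}\dist(\mu^n_t,\nu_{\lambda(t)})=0 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) fails, there is a subsequence of solutions with $t_n-t_n^0\to\infty$ and $\dist(\mu^n_{t_n},\nu_{\lambda_*})>\delta$. This contradicts Proposition \ref{relax}.

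For (ii), take $T$ and $n_0$ from (i). Then $\dist(\mu^n_t,\nu_{\lambda_*})\le\delta$ for $t\ge T$ and $n\ge n_0$. Letting $n\to\infty$ at fixed $t\ge T$, Theorem \ref{first} gives $\dist(\nu_{\lambda(t)},\nu_{\lambda_*})\le\delta$. So the supremum over $t\ge T$ is at most $2\delta$. The supremum over $[0,T]$ tends to zero by Theorem \ref{first}.
\end{proof}

\appendix

\section{Gibbs states in dimension one}

The following facts come from the classical transfer operator method.

\begin{prop}\label{oned}
Let $d=1$, $\alpha\in\R$ and $W\in C^1(\T^2)$. Then $\HH$ is regular. Moreover, $P(\lambda)$ and $A(\nu_\lambda)$, with all their derivatives in $\lambda$, are continuous in $(\lambda,\alpha,W)$.
\end{prop}
\begin{proof}
Consider the operator $\mathsf T$ on $L^2(\C)$ with kernel
\[
\mathsf T(u,v)=\exp\Big(-\lambda_1\Big[\frac\alpha2|u-v|^2+\frac\beta8(|u|^4+|v|^4)+W\Big(\frac{|u|^2}2,\frac{|v|^2}2\Big)\Big]-\frac{\lambda_2}4(|u|^2+|v|^2)\Big).
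\]
The kernel is continuous and lies between $ce^{-C(|u|^4+|v|^4)}$ and $Ce^{-c(|u|^4+|v|^4)}$. By Jentzsch's theorem \cite[Section V.6]{Sch}, the spectral radius $e^{P(\lambda)}$ is an algebraically simple eigenvalue, and all other eigenvalues are smaller in modulus. The right and left eigenfunctions $\phi,\phi^*$ are positive and continuous, and their logarithms are $O(1+|u|^4)$. Normalize them by $\int\phi\phi^*=1$. Then
\begin{equation}\label{PF}
e^{-nP}\mathsf T^n(u,v)\to\phi(u)\phi^*(v)\quad\text{locally uniformly}.
\end{equation}

Let $\nu_\lambda$ be the Markov chain with transition density $\mathsf p(u,v)=e^{-P}\mathsf T(u,v)\phi(v)/\phi(u)$ and stationary density $\phi\phi^*$. It is a Gibbs state. In Hilbert-Schmidt norm, also after multiplication by polynomial weights, $\mathsf T$ is holomorphic in $\lambda$ for ${\rm Re}\,\lambda_1>0$ and continuous in $(\lambda,\alpha,W)$. Perturbation theory for a simple eigenvalue shows that $P$, $\nu_\lambda(g)$ and $A(\nu_\lambda)$ have the same two properties near each real point. Likewise, $P_L=L^{-1}\log{\rm tr}\,\mathsf T^L$ converges to $P$ with all derivatives.

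Under any Gibbs state with parameter $\lambda$, condition a compactly supported continuous local function $g$ on the spins $u_x$ with $|x|\ge n$. By \eqref{PF}, the result tends to $\nu_\lambda(g)$ locally uniformly in $u_{\pm n}$. The laws of $u_{\pm n}$ do not depend on $n$. So the state equals $\nu_\lambda$.

Let $\mu\in\cP$ with $m_4(\mu)<\infty$. Then $\mu(\log\mathsf p(u_0,u_1))=-P(\lambda)-\la\lambda,\mu(q)\ra$. By the chain rule, $\cH(\mu|\lambda)$ is the increasing limit of the mean relative entropy of the law of $u_1$ given $u_{-n},\dots,u_0$, with respect to $\mathsf p(u_0,\cdot)$. It is therefore nonnegative, and vanishes exactly when $\mu$ is a stationary Markov chain with kernel $\mathsf p$. As $\mathsf p>0$, this means $\mu=\nu_\lambda$.

Finally, let $\xi\neq0$ and let $L$ be even. Under $\nu_{\lambda,L}$, the even spins are conditionally independent given the odd ones. Thus
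\[
\la\xi,\nabla^2P_L(\lambda)\xi\ra=L^{-1}{\rm Var}(\Phi_\xi)\ge\tfrac12\,\nu_{\lambda,L}\big({\rm Var}(\Phi_\xi\,|\,u_x,\ x\ne0)\big).
\]
The conditional variance is a positive continuous function of $u_{\pm1}$, whose laws are tight in $L$. Hence $\nabla^2P$ is positive definite.
\end{proof}

\end{document}
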